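\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\om}{\Omega}
\newcommand{\ofm}{\Omega^{FM}}
\newcommand{\ring}{\mathbb Z/N\mathbb Z}
\newcommand{\vac}{\ensuremath{{\circ}}}
\newcommand{\occ}{\ensuremath{{\bullet}}}
\newcommand{\mk}[1]{\underline{#1}}
\newcommand{\win}[4]{{\left[\begin{array}{cc}#1&#2\\ #3&#4\end{array}\right]}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Marked multiline queues and the inhomogeneous TASEP]
{Marked Multiline Queues and the\\ Inhomogeneous TASEP on a Ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ayyer and Linusson defined a Markov chain on two-row multiline queues, and
proved that it has monomial stationary weights and lumps to the inhomogeneous
three species TASEP on a ring. We give a short, self-contained proof. The
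weight of a state is inversely proportional to the product of its clock rates,
and a table with four lines shows that a transition alters only one factor of
this product. The same table leads to a chain with these properties for any
number of species, and hence to an elementary proof of the multiline queue
formula established by Arita and Mallick.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

In the totally asymmetric simple exclusion process (TASEP) considered here,
the sites of $\ring$ are filled with particles of classes $1,\dots,n$. A
particle of class $s$ changes places with its left neighbour at rate $x_s$,
provided that the neighbour has a larger class.

For equal rates, Ferrari and Martin \cite{FM} expressed the stationary
distribution in terms of multiline queues, which are recalled in
Section~\ref{S:defs}. Lam and Williams \cite{LW} conjectured that for unequal
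rates the stationary weights of permutations are polynomials with positive
coefficients. Ayyer and Linusson \cite{AL} then attached a monomial to every
multiline queue. They conjectured that these monomials are the stationary
weights of a chain that lumps to the TASEP, and their main theorem
\cite[Theorem~3.3]{AL} exhibits such a chain for $n=3$. Their proof cuts the
projected word into blocks and classifies the incoming and outgoing transitions
of each block. It relies on a four-part lemma and on the theorems of Ferrari
and Martin about the homogeneous chain.

In Section~\ref{S:three} we prove this theorem from the definitions. A state
has $N$ clocks, and its weight is, up to a constant, the reciprocal of the
product of their rates. So the probability flow through one clock is determined
by the other $N-1$ rates, and the transition merely rearranges these. The
master equation therefore holds term by term. One small table proves this, and
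it proves the lumping as well.

Section~\ref{S:all}, which is not needed for the three species theorem, applies
the same table one row at a time. For every $n$ we obtain an explicit chain
with the properties conjectured in \cite[Conjecture~2.10]{AL}, in which each
move has a single $x_s$ as its rate.

\subsection{Background and earlier proofs}
The homogeneous three species process (two kinds of particles, together with
holes) was solved with matrix products by Derrida, Janowsky, Lebowitz and Speer
\cite{DJLS}, and with two-row configurations by Angel \cite{A}. Matrix products
also handle unequal rates; see \cite{BE} for three species. Arita and Mallick
\cite{AM} proved for all $n$ that the monomials of \cite{AL} add up to the
stationary weights of the TASEP. They verify quadratic relations between tensor
products of operators and then identify the traces with weights of queues. This
method determines the weights of words, but does not treat a chain on multiline
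queues. Mandelshtam \cite{M} solved a three species model with more general
rates by means of toric tableaux, and built chains that project to it. A second
proof for all $n$, by Linusson and Martin, is announced in \cite{AL}. We have
not seen it, and cannot exclude an overlap with Section~\ref{S:all}.

Several of our ingredients are known. The bijection in Lemma~\ref{L:table} is
the reversal of ringing paths from \cite{FM}, and the effect of a ringing path
on the projected word is also found there; we reprove both. Matching incoming
and outgoing flows one by one is the pairwise balance of Sch\"utz, Ramaswamy
and Barma \cite{SRB}. Time reversal is applied to multiline chains with
site-dependent rates in \cite{AyM,MS}. Charging a vacancy the inverse rate of
its first visitor appears in \cite{AM} and in the work of Aas and Sj\"ostrand
\cite{AS}. Adding one row at a time while recording the content of the queue is
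the scheme of \cite{FM,AM}. What we add is the invariance of the unmarked
labels in Lemma~\ref{L:table}, and the chain of Definition~\ref{D:all}.

\section{The Exclusion Process and Its Multiline Queues}\label{S:defs}

We describe a finite continuous-time Markov chain by a list of {\bf moves}
$\tau\to\tau'$ with positive rates, loops being allowed. Let $\Lambda(\tau)$ be
the total rate of the moves out of $\tau$. Given weights $w$ on the states, the
{\bf flow} of a move $\tau\to\tau'$ is $w(\tau)$ times its rate. The weights
are {\bf stationary} if every state $\tau'$ satisfies the {\bf master equation}
\begin{equation}\label{E:master}
\text{total flow of the moves into $\tau'$}\;=\;w(\tau')\,\Lambda(\tau').
\end{equation}
A loop adds the same amount to both sides. A finite chain with positive
stationary weights has no transient states. If, moreover, some state can be
reached from all others, then the chain is irreducible and its stationary
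weights are unique up to a common factor.

A map $B$ {\bf lumps} one chain to another if, for every $\tau$ and every
$\pi\ne B(\tau)$, the total rate from $\tau$ into $B^{-1}(\pi)$ equals the rate
from $B(\tau)$ to $\pi$. Summing stationary weights over the fibres of $B$ then
gives stationary weights for the second chain.

\subsection{The inhomogeneous TASEP}
Fix positive integers $m=(m_1,\dots,m_n)$ with sum $N$, and put
$M_r=m_1+\dots+m_r$. Let $\om_m$ be the set of words indexed by $\ring$ in
which the letter $s$ occurs $m_s$ times. The operator $\sigma_i$ exchanges the
letters $\pi_{i-1}$ and $\pi_i$ of a word $\pi$ if $\pi_{i-1}>\pi_i$, and does
nothing otherwise.

\begin{definition}
Let $x_1,\dots,x_{n-1}>0$. The {\bf inhomogeneous TASEP} on $\om_m$ has a move
$\pi\to\sigma_i\pi$ of rate $x_{\pi_i}$ whenever $\pi_{i-1}>\pi_i$.
\end{definition}

\subsection{Multiline queues and ringing paths}
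A {\bf multiline queue} is an array of \occ's and \vac's with rows
$1,\dots,n-1$, counted from the top, and columns indexed by $\ring$, such that
row $r$ contains exactly $M_r$ \occ's. The set of these arrays is $\ofm_m$. We
let $\sigma_i$ act on a row by declaring $\occ<\vac$.

\begin{definition}\label{D:ring}
To {\bf ring} a row $q$ at $i$ is to replace it by $q'=\sigma_iq$. The ring is
then {\bf passed on} to column $p$, where $p=i$ if $q_i=\occ$ and $p=i+1$ if
$q_i=\vac$. The {\bf ringing path transition} at $i$ rings the last row at $i$,
then the row above it at $p$, and so on up to row $1$.
\end{definition}

\subsection{Bully paths and labels}
The \occ's of row $1$ have class $1$. Suppose that those of row $r-1$ have been
given classes. In order of increasing class, each of them sends out a {\bf
bully path}. The path drops to the cell directly below and travels cyclically
to the right along row $r$ until it is at a \occ{} without a class, which may
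happen at once. That \occ{} takes the class of the path. The $m_r$ remaining
\occ's of row $r$ get class $r$. The {\bf word} of row $r$ lists these classes,
with $r+1$ for each \vac. The {\bf projection} $B(Q)\in\om_m$ of $Q\in\ofm_m$
is the word of its last row.

The {\bf label} $c_{r,i}$ of the cell $(r,i)$ is the least class of a path
along row $r$ that visits it, or $r$ if there is no such path. In particular,
the label of a \occ{} is its class.

Fix $s<r$, and let $\ell_i$ count the paths of class at most $s$ that step from
$(r,i)$ to $(r,i+1)$. Let $\alpha_i\in\{0,1\}$ indicate a \occ{} of class at
most $s$ at $(r-1,i)$, and let $\beta_i\in\{0,1\}$ indicate a \occ{} at
$(r,i)$. Then $\ell_{i-1}+\alpha_i$ of these paths visit $(r,i)$, and a \occ{}
stops the first one. Writing $t^+=\max(t,0)$, we get the usual queue recursion
\begin{equation}\label{E:queue}
\ell_i=(\ell_{i-1}+\alpha_i-\beta_i)^+,\qquad i\in\ring.
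\end{equation}

\begin{lemma}\label{L:unique}
The recursion \eqref{E:queue} has only one solution in nonnegative integers.
\end{lemma}

\begin{proof}
For two solutions $\ell$ and $\ell'$, the distance $|\ell_i-\ell'_i|$ cannot
increase with $i$, so it is constant around the ring. Since
$\sum\alpha_i=M_s<M_r=\sum\beta_i$, summing \eqref{E:queue} shows that
$\ell_{i-1}+\alpha_i-\beta_i<0$ for some $i$. There $\ell_{i-1}=0$ and
$\alpha_i-\beta_i=-1$, so a nonzero distance would decrease.
\end{proof}

Thus the labels do not depend on the order of the paths within a class. The
lemma also lets us compute locally. Suppose that we rearrange entries inside a
{\bf window} of two adjacent columns, and that the old number of paths entering
the window still produces, by \eqref{E:queue}, the old number leaving it. Then
the old values of $\ell$, changed only between the two columns, solve the new
recursion. By the lemma they are the true new values.

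\section{The process with three species}\label{S:three}

Let $n=3$, and write $c_i=c_i(Q)$ for the label $c_{2,i}$. A $3$ in $B(Q)$ is
{\bf covered} if a bully path visits its cell. So $c_i=1$ when $B(Q)_i$ is a
$1$ or a covered $3$, and $c_i=2$ when it is a $2$ or a non-covered $3$. The
chain of \cite[Definition~3.1]{AL} can therefore be described as follows.

\begin{definition}\label{D:three}
The {\bf inhomogeneous Ferrari--Martin process} on $\ofm_{(m_1,m_2,m_3)}$
performs the ringing path transition at $i$ with rate $x_{c_i}$, for each
$i\in\ring$.
\end{definition}

We picture a pair $(Q,i)$ as a {\bf marked queue}, with the cell $(2,i)$
underlined.

\begin{lemma}\label{L:table}
There is a bijection $(Q,i)\mapsto(Q',j)$ of the set of marked queues, in which
$Q'$ is the result of the ringing path transition of $Q$ at $i$, such that
\begin{enumerate}
\item the $N-1$ unmarked cells of row $2$ carry the same multiset of labels in
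$(Q,i)$ and in $(Q',j)$;
\item $B(Q')=\sigma_iB(Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The table spells out the transition and defines the new mark. The entries
$\alpha$ and $\beta$ are arbitrary, and we identify \occ{} with $1$ and \vac{}
with $0$.
\[
\begin{array}{ccccc@{\qquad}c}
 &(Q,i)& &(Q',j)&\text{visiting}&\text{leaving}\\[2mm]
\text{(A)}&\win{\alpha}{\occ}{\mk\vac}{\beta}&\longmapsto&
 \win{\occ}{\alpha}{\mk\vac}{\beta}&\ell+\alpha+1&\ell+\alpha+1-\beta\\[5mm]
\text{(B)}&\win{\alpha}{\vac}{\mk\vac}{\beta}&\longmapsto&
 \win{\alpha}{\vac}{\vac}{\mk\beta}&\ell+\alpha&(\ell+\alpha-\beta)^+\\[5mm]
\text{(C)}&\win{\alpha}{\vac}{\beta}{\mk\occ}&\longmapsto&
 \win{\alpha}{\vac}{\occ}{\mk\beta}&\ell+\alpha&(\ell+\alpha-\beta-1)^+\\[5mm]
\text{(D)}&\win{\alpha}{\occ}{\beta}{\mk\occ}&\longmapsto&
 \win{\occ}{\alpha}{\mk\occ}{\beta}&\ell+\alpha&(\ell+\alpha-\beta)^+
\end{array}
\]
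Every marked queue matches exactly one left side. It also matches exactly one
right side: with a \occ{} above the mark, the marked cell decides between (A)
and (D), and with a \vac{} above the mark, the cell to the left of the mark
decides between (B) and (C). Each line can be undone, so the map is a
bijection.

(1) Let $\ell$ paths enter the window from the left. The last two columns give
the number of paths visiting its unmarked lower cell and the number leaving it
on the right. In every line, \eqref{E:queue} gives these same two numbers on
both sides of the arrow. Hence the unmarked cell has the same label on both
sides, and by Lemma~\ref{L:unique} no label outside the window changes.

(2) In (A) and (B) the word is unchanged, and $\sigma_i$ fixes it because
$B(Q)_i=3$. In (D) the two letters are exchanged, and the right one was a $1$.
In (C) with $\beta=\vac$, the \occ{} is visited by $\ell+\alpha$ paths on both
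sides, so it keeps its class as it passes the $3$. In (C) with $\beta=\occ$ we
have $Q'=Q$, and the two letters are already in order, since a path visiting
the right cell has come through the left one.
\end{proof}

\begin{theorem}[Ayyer and Linusson {\cite[Theorem~3.3]{AL}}]\label{T:three}
For every $m=(m_1,m_2,m_3)$, the inhomogeneous Ferrari--Martin process is
irreducible and has stationary weights $w(Q)=x_1^{m_3-k}x_2^k$, where $k$
counts the covered $3$'s of $Q$. The projection $B$ lumps it to the
inhomogeneous TASEP on $\om_m$.
\end{theorem}

\begin{proof}
Row $2$ has $m_1+k$ labels equal to $1$ and $m_2+m_3-k$ labels equal to $2$, so
\[
w(Q)=\frac{x_1^{m_1+m_3}\,x_2^{m_2+m_3}}{x_{c_1}x_{c_2}\cdots x_{c_N}}.
\]
Multiplying by the rate $x_{c_i}$ cancels the factor of the marked cell.
Lemma~\ref{L:table}(1) therefore gives
\[
w(Q)\,x_{c_i(Q)}=w(Q')\,x_{c_j(Q')}.
\]
Fix $Q'$ and sum over $j$. By the bijection, each move into $Q'$ occurs once on
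the left, and we obtain the master equation \eqref{E:master}.

The lumping follows from Lemma~\ref{L:table}(2): if $\sigma_i$ changes
$\pi=B(Q)$, then the cell $(2,i)$ holds a \occ, and the rate is
$x_{c_i}=x_{\pi_i}$.

For irreducibility, start anywhere and sort row $2$ so that its \occ's fill
columns $1,\dots,M_2$. The transitions at $i=2,\dots,N$ now fix row $2$, and
they act on row $1$ as the operators $\sigma_p$ with $p\ne M_2+1$. Use them to
sort row $1$, read cyclically from column $M_2+1$. The state reached does not
depend on the starting state.
\end{proof}

\noindent{\bf Example.} For $m=(1,1,1)$, line (A) gives
\[
\begin{array}{ccc}\vac&\vac&\occ\\ \occ&\mk\vac&\occ\end{array}
\quad\longmapsto\quad
\begin{array}{ccc}\vac&\occ&\vac\\ \occ&\mk\vac&\occ\end{array}.
\]
Both states project to $231$. The labels change from $2\,\mk2\,1$ to
$2\,\mk1\,1$ and the weight changes from $x_1$ to $x_2$. On each side, the
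weight times the marked rate is $x_1x_2$.

\section{A Markov chain for every $n$}\label{S:all}

For arbitrary $n\ge2$ we put
\begin{equation}\label{E:weight}
w(Q)=\prod_{r=1}^{n-1}\ \prod_{i\in\ring}x_{c_{r,i}}^{-1}.
\end{equation}
Let $z_{r,s}$ count the \vac's of row $r$ with label $s$. The contribution of
row $r$ to \eqref{E:weight} is
\[
x_1^{-m_1}\cdots x_r^{-m_r}\,x_r^{-(N-M_r)}\prod_{s<r}(x_r/x_s)^{z_{r,s}}.
\]
So, up to a factor independent of $Q$, the weight \eqref{E:weight} is the
monomial of \cite[Conjecture~2.10]{AL}. Ayyer and Linusson report that for
$N=n=4$, no choice of a single $x_s$ for each ringing path transition gives
monomial stationary weights. We avoid this obstacle by letting a ringing path
begin and end in any row.

\begin{definition}\label{D:all}
A cell $(r,p)$ with $r<n-1$ is {\bf linked} if it holds a \occ{} and
$c_{r,p}\le c_{r+1,p-1}$. All other cells, including those of the last row, are
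{\bf free}. The {\bf linked multiline process} on $\ofm_m$ has one move for
each free cell $(r,i)$, of rate $x_{c_{r,i}}$. It rings row $r$ at $i$, and
goes on ringing the rows above for as long as the ring is passed on to a linked
cell. Links are read in the state before the move.
\end{definition}

For $n=3$, every \occ{} of row $1$ is linked, and ringing at a \vac{} of row
$1$ has no effect. Apart from loops, we then have the chain of
Definition~\ref{D:three}.

The map $(q,i)\mapsto(q',p)$ of Definition~\ref{D:ring} is a bijection. Indeed,
if $q'_{p-1}=\vac$ then $i=p-1$ and $q=q'$. Otherwise $i=p$, and $q$ is $q'$
with its entries at $p-1$ and $p$ exchanged.

Now let $r=n-1\ge2$. Write $Q=(P,q)$, where $q$ is the last row and $P$ is a
multiline queue of type $(m_1,\dots,m_{r-1},m_r+m_{r+1})$, and let $u=B(P)$.
The labels $c_i=c_{r,i}$ depend only on $(u,q)$. We may therefore write
\[
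B(Q)=B(u,q),\qquad w(Q)=w(P)\,W(u,q),\qquad W(u,q)=\prod_i x_{c_i}^{-1}.
\]
We say that $p$ is linked in $(u,q)$ if the cell $(r-1,p)$ is linked, that is,
if $u_p<r$ and $u_p\le c_{p-1}$.

Let $S_i$ be the multiset of classes of the paths stepping from $(r,i)$ to
$(r,i+1)$, together with infinitely many copies of $r$. Taken for all $s<r$ at
once, \eqref{E:queue} says that $S_i$ arises from $S_{i-1}$ as follows:
\begin{center}
\emph{insert $u_i$; the least element is now $c_i$; remove one copy of it if
$q_i=\occ$.}
\end{center}
By Lemma~\ref{L:unique} we can again compute inside a window. Since all
elements of $S_{p-1}$ are at least $c_{p-1}$, the rule also shows that
\begin{equation}\label{E:linked}
c_p=u_p\quad\text{if $p$ is linked.}
\end{equation}

\begin{lemma}\label{L:row}
Suppose that ringing $q$ at $i$ gives $q'$ and passes the ring on to $p$. Let
$u'=\sigma_pu$ if $p$ is linked in $(u,q)$, and $u'=u$ otherwise. Let $c'$
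denote the labels of $(u',q')$.
\begin{enumerate}
\item $x_{c_i}W(u,q)$ equals $x_{u_p}W(u',q')$ if $p$ is linked in $(u,q)$, and
$x_{c'_p}W(u',q')$ otherwise.
\item $B(u',q')=\sigma_iB(u,q)$.
\item $p$ is linked in $(u,q)$ if and only if it is linked in $(u,q')$.
\item For any column $t$ that is not linked in $(u,q)$, the pairs $(u,q)$ and
$(\sigma_tu,q)$ have the same labels.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the window of columns $p-1,p$. Put $a=u_{p-1}$, $b=u_p$, $S=S_{p-2}$
and $d=c_{p-1}=\min(S+a)$, where $+$ denotes insertion. If $p$ is linked, then
$b\le d\le a$, and the change is one of
\[
\text{(A)}\ \win{a}{b}{\mk\vac}{\beta}\mapsto\win{b}{a}{\mk\vac}{\beta},
\qquad
\text{(D)}\ \win{a}{b}{\beta}{\mk\occ}\mapsto\win{b}{a}{\mk\occ}{\beta}.
\]
If $p$ is not linked, then $d\le b$, and the change is one of
\[
\text{(B)}\ \win{a}{b}{\mk\vac}{\beta}\mapsto\win{a}{b}{\vac}{\mk\beta},
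\qquad
\text{(C)}\ \win{a}{b}{\beta}{\mk\occ}\mapsto\win{a}{b}{\occ}{\mk\beta}.
\]
Feed $S$ into both sides of each arrow.
\begin{itemize}
\item[(A)] The right cell chooses its label from $S+a+b$ on both sides.
\item[(B)] Only the mark moves, and both labels are $d$.
\item[(C)] The left label is $d$ on both sides. If $\beta=\vac$, then the
\occ{} removes $d$ on both sides. If $\beta=\occ$, then nothing changes, and
the right label is at least $d$.
\item[(D)] On both sides the column containing $b$ inserts $b$ and removes it
again, and the other column has label $d$.
\end{itemize}
In each case the unmarked label and the multiset leaving the window are
preserved. The new marked label is $b$ in (A) and (D), and $c'_p$ in (B) and
(C). This proves (1). In (D), and in (C) with $\beta=\vac$, the two letters of
the word were weakly decreasing and are exchanged. In the remaining cases the
word is unchanged and is fixed by $\sigma_i$. This proves (2).

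If $p$ is linked in $(u,q)$, then no path of class less than $b$ visits column
$p-1$. None starts in column $p$, so none visits the window at all. These paths
are thus unaffected by exchanging $q_{p-1}$ and $q_p$, and $p$ is linked in
$(u,q')$. The argument is symmetric in $q$ and $q'$, which gives (3).

For (4), define $a,b,S,d$ with $t$ in place of $p$. We may assume that $a>b$.
Then $d\le b<a$, so $\min S=d$. Whichever of $a$ and $b$ comes first, the left
label is $d$ and the right cell chooses from the same multiset.
\end{proof}

\begin{theorem}\label{T:all}
For every $m=(m_1,\dots,m_n)$, the linked multiline process is irreducible and
has the stationary weights \eqref{E:weight}. The projection $B$ lumps it to the
inhomogeneous TASEP on $\om_m$. In particular, the stationary probability of a
word $\pi$ is proportional to $\sum_{B(Q)=\pi}w(Q)$.
\end{theorem}

\begin{proof}
We prove by induction on $n$ that
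\begin{enumerate}
\item[(i)] the move at $(n-1,i)$ acts on $B(Q)$ as $\sigma_i$, and the moves
starting in higher rows fix $B(Q)$;
\item[(ii)] the weights \eqref{E:weight} satisfy the master equation.
\end{enumerate}
As in Theorem~\ref{T:three}, (i) implies the lumping. For $n=2$, (i) is clear.
All weights are equal, all rates are $x_1$, and the bijection
$(q,i)\mapsto(q',p)$ gives $N$ moves into each state, so (ii) holds.

Let $n\ge3$. Call a move {\bf short} if it rings the last row only. Any other
move of $(P,q)$ rings the rows of $P$ exactly as one move of the smaller
process does, and we call it a {\bf lift} of that move. By the induction
hypothesis, (i) follows from Lemma~\ref{L:row}(2) for moves starting in row
$r$, and from Lemma~\ref{L:row}(4) for moves starting in row $r-1$. Moves
starting higher up change neither $u$ nor $q$.

For (ii), fix $Q'=(P',q')$, with $u'=B(P')$ and last row labels $c'$. We claim
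that every move $P\to P'$ has exactly one lift ending at $Q'$, and that lifting
multiplies the flow by $W(u',q')$. If the move starts above row $r-1$, its lift
is the move of $(P,q')$ at the same cell, and $u=u'$. If it starts at
$(r-1,p)$, let $(q,i)$ be the preimage of $(q',p)$. There are two candidates:
\begin{itemize}
\item the move of $(P,q')$ at $(r-1,p)$, which exists exactly when $p$ is not
linked in $(u,q')$;
\item the move of $(P,q)$ at $(r,i)$, which is a lift exactly when $p$ is
linked in $(u,q)$.
\end{itemize}
By Lemma~\ref{L:row}(3), exactly one of them is a lift. Its flow is as claimed,
by part (4) of the lemma in the first case, and by part (1) in the second case,
where the move of $P$ has rate $x_{u_p}$. By induction, the lifts bring into
$Q'$ the total flow
\[
W(u',q')\,w(P')\,\Lambda(P')=w(Q')\,\Lambda(P').
\]

By the same bijection and Lemma~\ref{L:row}(3), there is one short move into
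$Q'$ for each $p$ that is not linked in $(u',q')$. Its flow is
$w(Q')\,x_{c'_p}$ by Lemma~\ref{L:row}(1). On the other hand, the free cells of
$Q'$ are those of $P'$, less the linked cells of row $r-1$, together with all
cells of row $r$. By \eqref{E:linked},
\[
\Lambda(Q')=\Lambda(P')-\sum_{p\text{ linked}}x_{u'_p}+\sum_p x_{c'_p}
=\Lambda(P')+\sum_{p\text{ not linked}}x_{c'_p}.
\]
The total flow into $Q'$ is therefore $w(Q')\Lambda(Q')$, which is (ii).

It remains to prove irreducibility. A word $\pi$ is the projection of the queue
whose row $r$ has its \occ's where $\pi_i\le r$, for every $r$. So the TASEP
has positive stationary weights, and it is irreducible because every word can
be sorted. By (i), every queue then leads to one that projects to the weakly
decreasing word. There is only one such queue. Indeed, suppose that the word of
some row $r\ge2$ is weakly decreasing, and let $s<r$. The paths of class at
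most $s$ along that row end in the last $M_s$ columns. They cannot pass the
\occ{} of class $s+1$ in column $N-M_s$, so they also start in the last $M_s$
columns. Hence the word of row $r-1$ is weakly decreasing too, and all rows are
determined.
\end{proof}

\end{document}
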